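\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\germ}{\operatorname{germ}}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{\mathrel{\ooalign{\hfil$\mid$\hfil\cr\raisebox{-.6ex}{$\smile$}\cr}}}

\begin{document}

\title{Local Modularity in Small Profinite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
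We prove the analogue of the Zilber and Cherlin--Harrington--Lachlan theorems for Newelski's small profinite structures, that is, for profinite groups acting on profinite spaces with countably many orbits on finite tuples. Every orbit of $\M$-rank $1$ in such a structure is locally modular, and every $m$-stable such structure is $m$-normal. This settles Newelski's local modularity problem, and proves his $m$-normality conjecture for $m$-stable structures. The main step is a counting argument which excludes pseudoplanes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the geometry of \textit{small profinite structures}. Newelski \cite{NeGroups,NeStructures} developed a version of geometric stability theory for these objects, in which forking is replaced by a topological notion. Superstability then becomes \textit{$m$-stability}, Lascar rank becomes \textit{$\M$-rank}, and 1-basedness becomes \textit{$m$-normality}. He conjectured that all small profinite structures are $m$-normal. The basic case, which plays the part of Zilber's theorem on $\omega$-categorical strongly minimal sets, is whether orbits of $\M$-rank $1$ are locally modular.

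We prove the following (see Theorems \ref{T: main} and \ref{T: rank one}, and Section \ref{S: prelim} for the terminology).

\begin{introtheorem}\label{IT: main}
Every small $m$-stable profinite structure is $m$-normal, and all its orbits have finite $\M$-rank.
\end{introtheorem}

\begin{introtheorem}\label{IT: rank one}
Let $Y$ be an orbit over $A$ of $\M$-rank $1$ in an arbitrary small profinite structure. Then $Y$ is locally modular, in the following two senses.
\begin{enumerate}
\item Any two tuples $a,b$ from $Y$ are independent over $Ac$, for some imaginary $c\in\acl(Aa)\cap\acl(Ab)$.
\item The $\acl$-pregeometry on $Y$ is modular after localization at any dense subset of $Y$.
\end{enumerate}
\end{introtheorem}

The dense set in (2) can be countable. In the appendix we show that a finite set need not suffice. We make no claim about $m$-normality for orbits of $\M$-rank $\infty$.

\subsection{Background}
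Zilber \cite{Zil} and Cherlin, Harrington and Lachlan \cite{CHL} showed that $\omega$-categorical strongly minimal sets are locally modular. It is deduced in \cite{CHL} that $\omega$-categorical superstable theories are 1-based and of finite rank. Other proofs of local modularity, by counting, are due to Evans \cite{Ev} and Hrushovski \cite{Hr}. These arguments rely on the uniqueness of the type of an independent $n$-tuple. Some such hypothesis is needed, since Hrushovski has constructed $\omega$-categorical structures of SU-rank $1$ which are not 1-based (see \cite{WaSimple}). In a profinite structure this uniqueness fails badly: an infinite orbit always carries infinitely many orbits of independent pairs.

\subsection{Profinite Structures and Work of Newelski and Wagner}
The notions of $m$-independence and $m$-normality come from Newelski's work on Vaught's conjecture for superstable theories \cite{NeGap,NeICM}. In \cite{NeStructures} he proved group existence theorems for small profinite structures under hypotheses of local modularity or $m$-normality. Krupi\'nski \cite{Kr} extended this theory to a class of compact structures. Theorems \ref{IT: main} and \ref{IT: rank one} show that these hypotheses hold automatically in the $m$-stable case.

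The closest earlier result known to us is Wagner's theorem \cite{Wa} that a small $m$-stable profinite \textit{group} has an open abelian subgroup of finite $\M$-rank (see also \cite{KW}). Its proof uses rings of quasi-endomorphisms, and so needs a group from the outset. We have no group to begin with.

\subsection{Local Loops and Counting}
Suppose that an orbit of rank $1$ carries a two-parameter family of plane curves. Near a point $0$ we can then imitate the two operations of a field. We get an `addition' $u\circ v$, which need not be associative, and a `multiplication' $z*w$ with $0*w=0$. The addition forces algebraic closures of finite sets to be finite near $0$.

Now let $z$ be very close to $0$, and let $w$ range over a fixed open set $U$. The closure of $z$ and $w$ has one tight cluster of points around $0$ and another around $w$, and the second is no larger than the first. Because of $z*w$, at least half of the first cluster is interalgebraic with $w$ over $z$. Summing over $w$, a finite algebraically closed set containing $z$ has at most twice as many points in $U$ as in a tiny neighborhood of $0$. This is impossible once it contains three elements which translate that neighborhood to disjoint subsets of $U$.

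\subsection{Summary of the Paper}
\begin{itemize}
\item Section \ref{S: prelim} recalls the basic theory and constructs canonical bases from germs of orbits.
\item Sections \ref{S: loops} and \ref{S: planes} contain the counting argument and use it to exclude pseudoplanes.
\item Section \ref{S: higher} treats orbits of higher rank. In finite rank we follow the pattern of Buechler's theorem on locally modular theories (\cite{Bu}, see also \cite[Chapter 2]{Pi}). A separate topological argument excludes rank $\omega$.
\item Section \ref{S: conclusion} deduces the main theorems, and the appendix gives an example.
\end{itemize}

\subsection{Notation}
A \textit{profinite structure} $(X,G)$ is a metrizable profinite space $X$ with a faithful continuous action of a profinite group $G$. It is \textit{small} if $G$ has countably many orbits on each $X^n$. The \textit{sorts} of $X^{eq}$ are the spaces $X^n/E$, for $E$ a closed invariant equivalence relation. Tuples and parameter sets are finite and are taken from $X^{eq}$, unless we say otherwise.

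We write $G_A$ for the pointwise stabilizer of $A$, and $o(a/A)$ for the \textit{$A$-orbit} $G_Aa$. The notation $a\equiv_Ab$ means $b\in o(a/A)$, and \textit{$A$-invariant} means $G_A$-invariant. We say $a\in\acl(A)$ if $o(a/A)$ is finite, and $a\in\dcl(A)$ if it is a point. To \textit{name} $A$ is to replace $G$ by $G_A$.

\section{Orbits, Germs and Canonical Bases}\label{S: prelim}

\textbf{Until the end of Section \ref{S: conclusion}, $(X,G)$ is a small profinite structure.} The material in this section is essentially due to Newelski. We prove the parts that we need in a specific form.

\subsection{Orbits}
Each orbit $o(a/A)$ is homeomorphic to $G_A/G_{Aa}$. In particular, equivariant maps between orbits are continuous and open. The sets $Na$, for $N$ open and normal in $G$, form a basis of $a$-invariant clopen neighborhoods of $a$ in $o(a)$.

\begin{fact}\label{F: orbits}
\leavevmode
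\begin{enumerate}
\item Let $K$ be a compact $A$-invariant set of tuples. The $A$-orbits which are open in $K$ have dense union in $K$.
\item If $b\in\acl(a)$, then projection to the first coordinate is injective on $N(a,b)$ for all sufficiently small open normal $N\leq G$.
\item Every closed subgroup $H\leq G$ containing some $G_A$ is the stabilizer of an imaginary. So every compact $A$-invariant set has a \emph{name}, that is, an imaginary with the same stabilizer.
\end{enumerate}
\end{fact}
\begin{proof}
There are countably many $A$-orbits in $K$, and an orbit with interior in $K$ is open in $K$. So (1) is the Baire category theorem. For (2), take $N\cap G_a\subset G_b$. For (3), choose $d\in X^n$ with $G_d\subset H$. Take the class of $d$ under the closed equivalence relation consisting of the diagonal and all pairs $(gd,ghd)$, for $g\in G$ and $h\in H$.
\end{proof}

\subsection{Independence and Rank}
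We say that $a$ is \textit{independent} from $B$ over $A$, written $a\ind_AB$, if $o(a/AB)$ is open in $o(a/A)$. The \textit{$\M$-rank} is the associated foundation rank. Thus $\M(a/A)\geq\alpha+1$ if and only if $\M(a/B)\geq\alpha$ for some $B\supset A$ on which $a$ depends over $A$. The structure is \textit{$m$-stable} if $\M(a)<\infty$ for all $a\in X$. In that case all tuples from $X^{eq}$ have ordinal rank.

We use the following standard properties freely (see \cite{NeGroups,NeStructures,Wa}).

\begin{fact}\label{F: calculus}
\leavevmode
\begin{enumerate}
\item Independence is invariant, symmetric and transitive. For all $a,A,B$ there is $a'\equiv_Aa$ with $a'\ind_AB$. We have $a\ind_Ab$ if and only if $o(ab/A)$ is open in $o(a/A)\times o(b/A)$.
\item $\M(a/A)=0$ if and only if $a\in\acl(A)$. Independence and rank are unchanged when tuples are replaced by interalgebraic ones.
\item $\M(a/AB)\leq\M(a/A)$. If $\M(a/A)<\infty$, equality holds if and only if $a\ind_AB$.
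\item $\M(a/Ab)+\M(b/A)\leq\M(ab/A)\leq\M(a/Ab)\oplus\M(b/A)$.
\item If $\alpha\leq\M(a/A)<\infty$, then $\M(a/B)=\alpha$ for some $B\supset A$.
\end{enumerate}
\end{fact}

In particular, finite ranks are additive. If $Y$ is an orbit of rank $1$ over $A$ and $B\supset A$, then every $B$-orbit in $Y$ is either finite or open, and $\acl$ over $B$ satisfies exchange on $Y$.

\subsection{Canonical Bases}
Let $\germ(a/A)$ be the germ at $a$ of the set $o(a/A)$. Since orbits are homogeneous, for $A\subset\acl(B)$ we have
\[ a\ind_AB\iff\germ(a/A)=\germ(a/B). \]
We will express canonical bases in terms of germs, as Castle and Hasson do for t-minimal structures \cite[\S\S2--3]{CH}. Here this requires a chain condition.

\begin{lemma}\label{L: acc}
An increasing sequence $L_0\leq L_1\leq\dots$ of closed subgroups of $G$, all containing some $G_d$, is eventually constant.
\end{lemma}
\begin{proof}
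Let $L$ be the closure of $\bigcup L_k$. By Fact \ref{F: orbits}(1), some $d$-orbit $P$ is open in $Ld$. Some $L_kd$ meets $P$, and therefore contains it. Now $L_k$ is the preimage of $L_kd$ under $L\to Ld$, so it has interior in $L$. Thus it has finite index in $L$, and the sequence stabilizes.
\end{proof}

\begin{lemma}\label{L: cb}
For any $a$ and $A$, there is a name $c$ of a clopen neighborhood of $a$ in $o(a/A)$ such that:
\begin{enumerate}
\item $\germ(a/c)=\germ(a/A)$.
\item If $\germ(a/B)=\germ(a/A)$, then $c\in\acl(B)$. In particular, $c\in\acl(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_0\geq N_1\geq\dots$ be open normal subgroups with trivial intersection. For any $B$, the set $o(a/B)\cap N_ka$ is the orbit of $a$ under the open subgroup $G_B\cap N_kG_a$ of $G_B$.

Put $O_k=o(a/A)\cap N_ka$, let $H_k$ be its setwise stabilizer, and let $L_k=H_k\cap G_a$. The $L_k$ are closed, increasing, and contain $G_{Aa}$. By Lemma \ref{L: acc} they are constant from some $k_0$ on. As $G_A\cap N_kG_a$ is transitive on $O_k$, for $k\geq k_0$ we get
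\[ H_k=(G_A\cap N_kG_a)L_k\subset H_{k_0}. \]
Let $c$ name $O_{k_0}$. Then $o(a/c)=O_{k_0}$, which gives (1). For $B$ as in (2), we have $o(a/B)\cap N_ka=O_k$ for some $k\geq k_0$. So $G_B\cap N_kG_a\subset H_k\subset G_c$, and $c\in\acl(B)$.
\end{proof}

We write $\Cb(a/A)$ for $c$. Up to interalgebraicity, it depends only on $\germ(a/A)$. Note that if $c=\Cb(a/B)$ and $A\subset B$, then $a\ind_{Ac}B$.

\subsection{Normality}
The structure is \textit{$m$-normal} if for all $a$ and $A$ from $X$ there is a clopen $U\ni a$ such that $U\cap o(a/A)$ has finitely many images under $G_a$.

\begin{definition}
The orbit $o(a/Ab)$ is \textit{normal over $A$} if $\Cb(a/Ab)\in\acl(Aa)$.
\end{definition}

By Lemma \ref{L: cb}, the structure is $m$-normal if every orbit is normal over $\emptyset$.

\begin{lemma}\label{L: base change}
Let $B\supset A$ with $B\ind_Aab$. Then $o(a/Bb)$ is normal over $B$ if and only if $o(a/Ab)$ is normal over $A$.
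\end{lemma}
\begin{proof}
The two orbits have the same germ at $a$, so they share a canonical base $c\in\acl(Ab)$. Since $c\ind_{Aa}B$, we have $c\in\acl(Ba)$ if and only if $c\in\acl(Aa)$.
\end{proof}

\section{Local Loops and the Counting Argument}\label{S: loops}

\begin{definition}
Let $Y$ be an orbit of rank $1$ over $\emptyset$. A \textit{local loop on $Y$ over $A$} consists of a point $0\in Y\cap\dcl(A)$, an $A$-invariant clopen neighborhood $D$ of $0$ in $Y$, and a continuous $G_A$-equivariant map $\circ:D\times D\to Y$, such that for all $u\in D$:
\begin{enumerate}
\item $u\circ0=0\circ u=u$.
\item The maps $v\mapsto u\circ v$ and $v\mapsto v\circ u$ are injective and open.
\end{enumerate}
\end{definition}

Thus each of $u$, $v$ and $u\circ v$ lies in the definable closure of $A$ and the other two.

\begin{assumption}
\textbf{In this section we fix a local loop $(0,D,\circ)$ on $Y$ over $A$. For $B\supset A$ we write $\cl(B)=\acl(B)\cap D$.}
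\end{assumption}

\subsection{Finiteness and Semicontinuity}
The first lemma is a form of Newelski's local finiteness arguments \cite{NeGroups,NeStructures}.

\begin{lemma}\label{L: finite}
For every finite $B\supset A$, the set $\cl(B)$ is finite.
\end{lemma}
\begin{proof}
It is countable by smallness. It is compact, since its complement in $D$ is a union of open orbits. If it is infinite, there is a sequence $c_n\to c$ in $\cl(B)$ with $c_n\neq c$. For large $n$ we can write $c_n=c\circ v_n$, where $v_n\in\cl(B)\setminus\{0\}$ and $v_n\to0$. For any $c'\in\cl(B)$, the points $c'\circ v_n$ differ from $c'$, converge to $c'$, and eventually lie in $\cl(B)$. So $\cl(B)$ is a non-empty countable compact set with no isolated points, which is impossible.
\end{proof}

\begin{lemma}\label{L: semicontinuity}
Let $B\supset A$, and let $W\subset D$ be an open set containing $\cl(B)$. Then $\cl(Bz)\subset W$ for all $z$ sufficiently close to $0$.
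\end{lemma}
\begin{proof}
By compactness, $D\setminus W$ is covered by finitely many open orbits $o(p_i/B)$, with $p_i\in D\setminus\cl(B)$. Let
\[ Z=\bigcup_iG_B\cdot\big(\cl(Bp_i)\setminus\cl(B)\big). \]
By Lemma \ref{L: finite}, $Z$ is a finite union of $B$-orbits. So it is compact, and it does not contain $0$. Suppose that $z\in D$ and that some $p\in\cl(Bz)$ lies outside $W$. By exchange, $z\in\cl(Bp)\setminus\cl(B)$. As $p\equiv_Bp_i$ for some $i$, we get $z\in Z$.
\end{proof}

\subsection{The Count}
We can now show that a local loop admits no `multiplication' which really depends on its second variable.

\begin{proposition}\label{P: count}
Let $*:D\times D\to Y$ be continuous and $G_A$-equivariant, with $0*w=0$ for all $w\in D$. Then there are $z,w\in D$ with $\M(zw/A)=2$ and $z*w\in\acl(Az)$.
\end{proposition}
\begin{proof}
We first choose several neighborhoods. Fix $w_0\in D\setminus\cl(A)$. For an open normal $N\leq G$, put $H=N\cap G_A$, $U=Hw_0$ and $D_0=N0$. The sets $U$ and $D_0$ are clopen in $Y$ and $H$-invariant. By Lemma \ref{L: finite}, we may take $N$ so small that $U,D_0\subset D$, and that for $w=w_0$,
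\begin{equation}\label{E: isolate}
\cl(Aw)\cap U=\{w\},\qquad\cl(Aw)\cap D_0=\{0\}.
\end{equation}
Since $H$ is transitive on $U$, (\ref{E: isolate}) then holds for all $w\in U$.

Pick distinct $u_1,u_2,u_3\in U$. Choose an $A$-invariant clopen neighborhood $V\subset D_0$ of $0$ such that $V\circ V\subset D_0$, and such that the three sets $u_i\circ V$ are pairwise disjoint subsets of $U$.

The complement in $D$ of $(D_0\setminus V)\cup(U\setminus(w_0\circ V))$ is open, and contains $\cl(Aw_0)$ by (\ref{E: isolate}). By Lemma \ref{L: semicontinuity} and the continuity of $*$, there is an $A$-invariant neighborhood $V'\subset V$ of $0$ such that for $w=w_0$ and all $z\in V'$,
\begin{equation}\label{E: clusters}
\cl(Azw)\cap D_0\subset V,\qquad\cl(Azw)\cap U\subset w\circ V,\qquad z*w\in V.
\end{equation}
The group $H$ preserves $U$, $D_0$, $V$ and $V'$. So (\ref{E: clusters}) holds for all $w\in U$ and all $z\in V'$.

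Now fix $z\in V'\setminus\{0\}$. By (\ref{E: isolate}), $\M(zw/A)=2$ for every $w\in U$. Assume toward a contradiction that $z*w\notin\acl(Az)$ for every $w\in U$. Set
\[ E_w=\cl(Azw)\setminus\cl(Az)\qquad(w\in U). \]
Then $w\in E_w$, and by exchange any two of these finite sets are equal or disjoint.

\begin{claim}\label{C: half}
For all $w\in U$, we have $|E_w\cap U|\leq2|E_w\cap V|$.
\end{claim}
\begin{proof}
Let $I=\cl(Az)\cap V$ and $I_w=\cl(Azw)\cap V$, so that $E_w\cap V=I_w\setminus I$. By (\ref{E: clusters}), each element of $E_w\cap U$ has the form $w\circ v$ with $v\in V$, and then $v\in I_w$. Hence $|E_w\cap U|\leq|I_w|$.

Next let $v=z*w$, which lies in $I_w\setminus I$. For $i\in I$ we have $v\circ i\in\cl(Azw)\cap D_0$, so $v\circ i\in I_w$ by (\ref{E: clusters}). Moreover $v\circ i\notin I$, since otherwise $v\in\acl(Az)$. So $i\mapsto v\circ i$ injects $I$ into $I_w\setminus I$. Therefore $|I_w|\leq2|I_w\setminus I|$.
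\end{proof}

Consider the finite set $C=\cl(Azu_1u_2u_3)$. The sets $E_w$ with $w\in C\cap U$ are contained in $C$ and cover $C\cap U$. Summing Claim \ref{C: half} over the distinct ones gives $|C\cap U|\leq2|C\cap V|$. On the other hand, the three sets $u_i\circ(C\cap V)$ are disjoint subsets of $C\cap U$, so $|C\cap U|\geq3|C\cap V|$. As $0\in C\cap V$, this is a contradiction.
\end{proof}

\section{Excluding Pseudoplanes}\label{S: planes}

\subsection{Pseudoplane Configurations}
\begin{definition}
A pair $(a,b)$ is a \textit{pseudoplane configuration over $A$} if $\M(a/A)=\M(b/A)=2$, $\M(ab/A)=3$, and $\acl(Aa)\cap\acl(Ab)=\acl(A)$.
\end{definition}

\begin{lemma}\label{L: pseudoplane}
Suppose $\M(a/A)=\M(b/A)=2$ and $\M(ab/A)=3$, and let $c=\Cb(a/Ab)$. The following are equivalent:
\begin{enumerate}
\item $(a,b)$ is a pseudoplane configuration over $A$.
\item $b\in\acl(Ac)$.
\item $o(a/Ab)$ is not normal over $A$.
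\end{enumerate}
\end{lemma}
\begin{proof}
Name $A$. Since $\M(a/c)=\M(a/b)=1$, additivity gives $\M(c)=\M(c/a)+1$. As $c\in\acl(b)$, either $\M(c)=2$, in which case (2) and (3) hold, or $\M(c)=1$, in which case all three conditions fail.

It remains to see that (3) implies (1). Suppose $e\in\acl(a)\cap\acl(b)$ is not in $\acl(\emptyset)$. Then $\M(a/e)=1=\M(a/b)$, so $\germ(a/e)=\germ(a/b)$. Thus $c\in\acl(e)\subset\acl(a)$.
\end{proof}

The definition is symmetric in $a$ and $b$. By Lemmas \ref{L: base change} and \ref{L: pseudoplane}, it is also preserved when $A$ is extended independently from $ab$.

\subsection{The Split Case}
Say that a tuple \textit{splits over $A$} if it is interalgebraic over $A$ with a pair of tuples, each of rank $1$ over $A$.

\begin{lemma}\label{L: split}
There is no pseudoplane configuration $(a,b)$ over a set over which both $a$ and $b$ split.
\end{lemma}
\begin{proof}
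Suppose there is one, and name the base. We may assume $a=(x_0,y_0)$ and $b=(s_0,t_0)$, where all four coordinates have rank $1$. No coordinate of $a$ lies in $\acl(b)$, and vice versa. So any three of the coordinates are independent, and the fourth is algebraic over them.

By Fact \ref{F: orbits}(2), there is an open normal $N\leq G$ such that each projection omitting one coordinate is injective on $R=N(x_0,y_0,s_0,t_0)$. Each of these projections is then a homeomorphism of $R$ onto an open subset of the product of the three remaining orbits. Consequently, when any two coordinates are fixed, $R$ becomes the graph of a homeomorphism between open subsets of the other two orbits. Write $y=F(x,s,t)$ for $(x,y,s,t)\in R$.

Let $A=\{x_0,y_0,s_0,t_0\}$, so that $R$ is $A$-invariant. Put $Y=o(y_0)$ and $0=y_0$. For $u\in Y$ near $0$, define $\xi(u)$, $\sigma(u)$ and $\tau(u)$ by
\[ F(\xi(u),s_0,t_0)=u,\qquad F(x_0,\sigma(u),t_0)=u,\qquad F(x_0,\sigma(u),\tau(u))=0. \]
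These are $G_A$-equivariant local homeomorphisms, sending $0$ to $x_0$, $s_0$ and $t_0$ respectively. On a small $A$-invariant clopen neighborhood $D$ of $0$ we may therefore define
\[ u\circ v=F(\xi(u),\sigma(v),t_0),\qquad z*w=F(\xi(z),\sigma(w),\tau(w)). \]
Then $(0,D,\circ)$ is a local loop on $Y$ over $A$, and $0*w=0$. Take $z$ and $w$ as in Proposition \ref{P: count}, and set
\[ a'=(\xi(z),z*w),\qquad b'=(\sigma(w),\tau(w)). \]
We have $(a',b')\in R$, so $(a',b')\equiv(a,b)$. Over $A$, the tuple $a'$ is interalgebraic with $z$, and $b'$ is interalgebraic with $w$. Hence
\[ \M(a'/A)=\M(a'/Ab')=1=\M(a'/b'). \]
It follows that $\germ(a'/A)=\germ(a'/b')$, so $\Cb(a'/b')\in\acl(A)$. By Lemma \ref{L: pseudoplane}, $b'\in\acl(A)$. This contradicts $\M(w/A)=1$.
\end{proof}

\subsection{The General Case}
\begin{assumption}
\textbf{From here until the end of Section \ref{S: higher}, $(X,G)$ is $m$-stable.}
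\end{assumption}

We need the usual coordinatization lemma of finite rank stability theory.

\begin{lemma}\label{L: coordinate}
Suppose $0<\M(a/A)<\omega$, and let $b$ be any tuple. Then there are $B\supset A$ with $B\ind_Aab$, and $x\in\acl(Ba)$ with $\M(x/B)=1$.
\end{lemma}
\begin{proof}
Let $n=\M(a/A)$. Choose $A'\supset A$ with $\M(a/A')=n-1$, and put $x=\Cb(a/A')$. Then $\M(a/Ax)=n-1$, so $x\notin\acl(A)$. Choose $B\supset A$ with $\M(x/B)=1$. Conjugating $B$ over $Ax$, we may assume $B\ind_{Ax}a$. Thus $\germ(a/Bx)=\germ(a/A')$.

If $a\ind_Bx$, Lemma \ref{L: cb} would give $x\in\acl(B)$. So $a$ and $x$ are dependent over $B$. Hence $x\in\acl(Ba)$, and $\M(a/B)>\M(a/Bx)=n-1$. The latter means $B\ind_Aa$. Finally, conjugate $(B,x)$ over $Aa$ so that $B\ind_{Aa}b$.
\end{proof}

\begin{proposition}\label{P: no pseudoplane}
There are no pseudoplane configurations.
\end{proposition}
\begin{proof}
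Let $(a,b)$ be one. We show that $b$ splits after an extension of the base independent from $ab$. By symmetry, a second such extension makes $a$ split as well, contradicting Lemma \ref{L: split}.

Using Lemma \ref{L: coordinate} and naming the base, we may assume that some $x\in\acl(a)$ has $\M(x)=1$. Then $x\notin\acl(b)$, and so $a\in\acl(bx)$. Take $(a_i,x_i)\equiv_b(a,x)$ for $i=1,2$, with the three pairs independent over $b$. Then $\M(x_1x_2/ab)=2$, so $B=\{x_1,x_2\}$ is independent from $ab$. Also $a_1,a_2\in\acl(Bb)$.

We claim that $b\in\acl(a_1a_2)$. If not, then $b\ind_{a_1}a_2$, because $\M(b/a_1)=1$. In that case
\[ \germ(a_2/a_1)=\germ(a_2/a_1b)=\germ(a_2/b). \]
Lemmas \ref{L: cb} and \ref{L: pseudoplane} then give $b\in\acl(a_1)$, which is false.

So $b$ is interalgebraic with $(a_1,a_2)$ over $B$. Since $\M(a_i/B)\leq\M(a_i/x_i)=1$ and $\M(b/B)=2$, both $a_i$ have rank $1$ over $B$.
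\end{proof}

\section{Orbits of Higher Rank}\label{S: higher}

\subsection{Finite Rank}
We begin with curves, and then argue by induction.

\begin{lemma}\label{L: curves}
If $\M(a/A)<\omega$ and $\M(a/Ab)=1$, then $o(a/Ab)$ is normal over $A$.
\end{lemma}
\begin{proof}
Take a counterexample $(a,b,A)$ with $n=\M(a/A)$ minimal. If $n=1$ then $a\ind_Ab$, so $\Cb(a/Ab)\in\acl(A)$. Thus $n\geq2$.

We first show that $n=2$. By Lemmas \ref{L: base change} and \ref{L: coordinate}, we may assume that some $x\in\acl(Aa)$ has $\M(x/A)=1$. Then $\M(a/Ax)=n-1$. Choose $d$ with $\M(a/Axd)=1$, and let $e=\Cb(a/Axd)$. By minimality, $e\in\acl(Aa)$. Also $\M(a/Ae)=1$, so $\M(e/A)=n-1$.

If $e\in\acl(Ab)$, then $\germ(a/Ae)=\germ(a/Ab)$, so $\Cb(a/Ab)\in\acl(Ae)\subset\acl(Aa)$, contrary to assumption. Therefore $\M(e/Ab)=1$. By minimality again, $f=\Cb(e/Ab)$ lies in $\acl(Ae)$, and so in $\acl(Aa)\cap\acl(Ab)$. It follows that $(a,b,Af)$ is still a counterexample. But
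\[ \M(a/Af)=\M(a/Ae)+\M(e/Af)=2. \]
Hence $n=2$.

Now replace $b$ by $\Cb(a/Ab)$. This does not change $\germ(a/Ab)$. Since $b\notin\acl(Aa)$ and $b$ depends on $a$ over $A$, we have $\M(b/A)\geq2$. Choose $B\supset A$ with $\M(b/B)=2$ and $B\ind_{Ab}a$. Then $\M(a/Bb)=1$, and $b$ is interalgebraic with $\Cb(a/Bb)$. As $b\notin\acl(B)$, the tuple $a$ depends on $b$ over $B$. So $\M(a/B)=2$ and $\M(ab/B)=3$. By Lemma \ref{L: pseudoplane}, $(a,b)$ is a pseudoplane configuration over $B$. This contradicts Proposition \ref{P: no pseudoplane}.
\end{proof}

\begin{proposition}\label{P: finite rank}
If $\M(a/A)<\omega$, then $o(a/Ab)$ is normal over $A$ for every $b$.
\end{proposition}
\begin{proof}
We induct on $\M(a/A)$. If $a\in\acl(Ab)$, then $\germ(a/Ab)=\germ(a/a)$, and so $\Cb(a/Ab)\in\acl(a)$.

Otherwise, choose $B\supset Ab$ with $\M(a/B)=1$, and let $e=\Cb(a/B)$. By Lemma \ref{L: curves}, $e\in\acl(Aa)$. We have $a\ind_{Ae}b$ and $\M(e/A)=\M(a/A)-1$. By induction, $f=\Cb(e/Ab)\in\acl(Ae)$. Since $e\ind_{Af}b$ and $a\ind_{Aef}b$, transitivity gives $a\ind_{Af}b$. So $\germ(a/Af)=\germ(a/Ab)$, and $\Cb(a/Ab)\in\acl(Af)\subset\acl(Aa)$.
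\end{proof}

\subsection{Excluding Infinite Rank}
In an orbit of rank $\omega$, the points of finite rank over a given set form a compact set. We apply Proposition \ref{P: finite rank} inside it.

\begin{proposition}\label{P: no omega}
Every orbit has finite rank.
\end{proposition}
\begin{proof}
Suppose not. By Fact \ref{F: calculus}(5), after naming parameters there is $a$ with $\M(a)=\omega$. Put $Y=o(a)$ and
\[ K(B)=\{p\in Y:\M(p/B)<\omega\}. \]
This is the complement of the union of the open $B$-orbits in $Y$. So it is compact and nowhere dense.

\textit{Step 1: We may assume that distinct points of $Y$ are independent.} By symmetry and Fact \ref{F: calculus}(4), the relation $q\in K(p)$ is an equivalence relation on $Y$. Let $e\in\dcl(a)$ name the class $K(a)$. Then $o(a/e)\subset K(a)$ is nowhere dense, so $\M(a/e)<\omega$ and $\M(e)=\omega$. If $g\in G$ and $ge\neq e$, then $ga\ind a$, and so $ge\ind e$. Replace $a$ by $e$, and redefine $Y$ and $K$ accordingly.

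\textit{Step 2: A family of curves.} Let $b$ be the canonical base of an orbit of $a$ of rank $1$. So $\M(a/b)=1$, and $b$ is interalgebraic with $\Cb(a/b)$. For $c=gb$, put $C_c=g\cdot o(a/b)$. We have:
\begin{itemize}
\item[$(\dagger)$] If $C_c\cap C_{c'}$ has interior in $C_{c'}$, then $c$ and $c'$ are interalgebraic.
\end{itemize}
Indeed, by Fact \ref{F: orbits}(1), that interior contains a point $p$ with $\M(p/cc')=1$, and then $\germ(p/c)=\germ(p/c')$.

Consider sequences $a_1,\dots,a_k$ in $C_b$ which are independent both over $\emptyset$ and over $b$. Along such a sequence, the ordinals $\M(b/a_1\dots a_i)$ strictly decrease. So we may fix one that cannot be extended. By Step 1, $k\geq2$. Take $p\in C_b$ independent from $a_1,\dots,a_k$ over $b$. Since the sequence cannot be extended, $\M(p/a_1\dots a_k)<\omega$. By Proposition \ref{P: finite rank}, $b\in\acl(a_1\dots a_kp)$. Hence $\M(b/a_1\dots a_k)<\omega$.

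Let $A=\{a_3,\dots,a_k\}$ and $R=o(a_1a_2b/A)$. The projection $R\to Y^2$ is an open map. Moreover, every $(p,q,c)\in R$ satisfies
\begin{equation}\label{E: R}
p,q\in C_c,\qquad\M(c/Apq)<\omega,\qquad o(p/Aqc)\text{ is open in }C_c.
\end{equation}

\textit{Step 3: The contradiction.} Take $a_1'\equiv_{Aa_2}a_1$ with $a_1'\ind_{Aa_2}a_1$. The orbit $o(a_1a_1'a_2/A)$ is open in $Y^3$. Let $B=Aa_1a_1'a_2$ and $K=K(B)$. Choose $B$-invariant clopen neighborhoods $U_i$ of $a_i$ in $Y$, for $i=1,2$, with
\begin{equation}\label{E: box}
U_1\times\{a_1'\}\times U_2\subset o(a_1a_1'a_2/A).
\end{equation}
Let $S$ be the preimage in $R$ of $(K\cap U_1)\times(K\cap U_2)$. It is compact, $B$-invariant, and contains $(a_1,a_2,b)$. Choose $(p,q,c)\in S$ whose $B$-orbit $P$ is open in $S$. By (\ref{E: R}), $\M(c/B)<\omega$, and so $C_c\subset K$.

If $p'\in C_c$ is close to $p$, then $(p',q,c)$ lies in $R$ by (\ref{E: R}), hence in $S$, and hence in $P$. Thus $\germ(p/Bc)=\germ(p/c)$. Since $\M(p/B)<\omega$, Proposition \ref{P: finite rank} gives $c\in\acl(Bp)$.

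The projection $S\to(K\cap U_1)\times(K\cap U_2)$ is open, being the restriction of an open map to a full preimage. So $o(pq/B)$ is open in $K^2$, and $o(q/Bp)$ is open in $K$. As $c\in\acl(Bp)$, the orbit $o(q/Bpc)$ is also open in $K$. Therefore $C_c$ contains a neighborhood of $q$ in $K$.

By (\ref{E: box}), $(a_1',q)\equiv_A(a_1,a_2)$, so there is $c'$ with $(a_1',q,c')\in R$. As before, $q\in C_{c'}\subset K$. By the last paragraph and $(\dagger)$, $c$ and $c'$ are interalgebraic. So $\M(a_1'/c)=1$, and (\ref{E: R}) gives $\M(a_1'/Apq)<\omega$. But (\ref{E: box}) gives $\M(a_1'/Apq)=\M(a_1'/Aa_1a_2)=\omega$.
\end{proof}

\section{Concluding}\label{S: conclusion}

\textbf{We now drop the standing assumption of $m$-stability.}

\subsection{The Main Theorem}
\begin{theorem}\label{T: main}
Suppose $(X,G)$ is $m$-stable. Then every orbit has finite rank, and $(X,G)$ is $m$-normal. Moreover, for all $a$, $b$ and $A$ there is $c\in\acl(Aa)\cap\acl(Ab)$ with $a\ind_{Ac}b$.
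\end{theorem}
\begin{proof}
By Propositions \ref{P: finite rank} and \ref{P: no omega}, all ranks are finite and every $o(a/Ab)$ is normal over $A$. This gives $m$-normality. For the last statement, take $c=\Cb(a/Ab)$.
\end{proof}

The last statement only needs ordinal rank for the tuples involved.

\begin{corollary}\label{C: local}
If $\M(a/A)<\infty$ and $\M(b/A)<\infty$, then there is $c\in\acl(Aa)\cap\acl(Ab)$ with $a\ind_{Ac}b$.
\end{corollary}
\begin{proof}
The orbit $Z=o(ab/A)$, with the group induced by $G_A$, is a small profinite structure, and $a$ and $b$ can be viewed as imaginaries of it. By Fact \ref{F: orbits}(3), each imaginary of $Z$ has the same stabilizer in $G_A$ as some imaginary of $X$. Independence and algebraicity depend only on stabilizers. So ranks in $Z$ are bounded by the corresponding ranks in $X$ over $A$, and $Z$ is $m$-stable. Apply Theorem \ref{T: main} in $Z$.
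\end{proof}

This has a purely group-theoretic consequence: stabilizers permute up to finite index.

\begin{corollary}
If $\M(a)<\infty$ and $\M(b)<\infty$, then there are open subgroups $H\leq G_a$ and $K\leq G_b$ with $HK=KH$.
\end{corollary}
\begin{proof}
Take $c$ as in Corollary \ref{C: local}, and put $K=G_{bc}$. Then $G_{ac}K$ is open in $G_c$, so it contains an open normal subgroup $N$ of $G_c$. For $H=G_{ac}\cap NK$ we get $HK=NK$, which is a group.
\end{proof}

\subsection{Orbits of Rank One}
Let $Y$ be an orbit of rank $1$ over $A$. For a possibly infinite $Q\subset Y$, the \textit{localization at $Q$} is the pregeometry $\cl_Q(B)=\acl(AQB)\cap Y$. Here the algebraic closure of an infinite set is the union of the closures of its finite subsets.

\begin{theorem}\label{T: rank one}
Let $Y$ be an orbit of rank $1$ over $A$.
\begin{enumerate}
\item For all tuples $a,b$ from $Y$, there is $c\in\acl(Aa)\cap\acl(Ab)$ with $a\ind_{Ac}b$.
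\item If $Q\subset Y$ is dense, then $(Y,\cl_Q)$ is modular.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is a case of Corollary \ref{C: local}. We deduce (2) as one does for dense predicates in 1-based theories (compare \cite[Proposition 8.1]{BCV}). By the usual criterion for modularity, it suffices to show that if $y,y'\in Y$, $B\subset Y$ and $y\in\cl_Q(By')$, then $y\in\cl_Q(py')$ for some $p\in\cl_Q(B)$.

Choose a tuple $b$ from $B\cup Q$ with $y\in\acl(Aby')$. If $y\in\acl(Ab)$, take $p=y$. Otherwise $y'\notin\acl(Ab)$. Apply (1) to $(y,y')$ and $b$ to get $c$. Then $y\in\acl(Acy')$ and $y'\notin\acl(Ac)$. So $o(y'/Ac)$ is open in $Y$, and contains some $q\in Q$. Choose $p$ with $(p,q)\equiv_{Ac}(y,y')$. Then $p\in\acl(Acq)$, so $p\in\cl_Q(B)$. Also $c\in\acl(Apq)$, so $y\in\cl_Q(py')$.
\end{proof}

\appendix
\section{Finite Localizations Need Not Be Modular}

A 1-based strongly minimal set becomes modular once a single generic point is named. The following example shows that Theorem \ref{T: rank one}(2) cannot be improved in this way.

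\begin{proposition}
There is a small profinite structure with an orbit $Y$ of rank $1$, such that no localization of $Y$ at a finite subset is modular.
\end{proposition}
\begin{proof}
Let $F_1\subsetneq F_2\subsetneq\dots$ be finite fields, and let $V=\prod_nF_n$. Write its elements as $\sum c_ne_n$ with $c_n\in F_n$. The subgroup $V_n=\prod_{i\geq n}F_i$ is a vector space over $F_n$. Let $G$ be the profinite group of continuous automorphisms of $V$ which, for every $n$, preserve $V_n$, are $F_n$-linear on it, and act trivially on $V_n/V_{n+1}$. Its elements are exactly the maps $\sum c_ne_n\mapsto\sum c_nb_n$, where the $b_n\in e_n+V_{n+1}$ are arbitrary.

Call a finite family $(b_n)_{n\in S}$ with $b_n\in e_n+V_{n+1}$ an \textit{echelon family}, and call $\sum_{n\in S}F_nb_n$ its \textit{span}. Given $v\in V$, cancel its leading term against the family for as long as the leading index lies in $S$. There are two possible outcomes.
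\begin{itemize}
\item The vector $v$ lies in the span. Then it is fixed by the stabilizer of the family.
\item We reach $v=s+cb_m$, where $s$ is in the span, $m\notin S$, $c\in F_m^\times$ and $b_m\in e_m+V_{m+1}$. Then $v$ and $b_m$ are interdefinable over the family, and the orbit of $v$ over the family is the open set $v+V_{m+1}$.
\end{itemize}
By induction, every finite $B\subset V$ is interdefinable with an echelon family, whose span is $\acl(B)\cap V$. In particular, every tuple is conjugate to one from the countable group $\bigoplus F_ne_n$. So $(V,G)$ is small, and the orbit $Y=e_1+V_2$ has rank $1$.

Let $Q\subset Y$ be finite. Localizations of modular pregeometries are modular, so we may enlarge $Q$ and apply an element of $G$. Thus we may assume that $\acl(Q)\cap V$ is the span $E_0$ of $e_1,\dots,e_r$, with $r\geq1$. Pick $\lambda\in F_{r+3}\setminus F_{r+2}$, and put
\begin{align*}
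E&=E_0+F_{r+1}e_{r+1}+F_{r+2}e_{r+2},\\
E'&=E_0+F_{r+1}(e_{r+1}+\lambda e_{r+3})+F_{r+2}(e_{r+2}+e_{r+3}).
\end{align*}
Then $E\cap Y$ and $E'\cap Y$ are closed sets of dimension $2$ in $(Y,\cl_Q)$, and their union has dimension $3$. The equation $c\lambda+c'=0$ has no non-zero solution with $c\in F_{r+1}$ and $c'\in F_{r+2}$. So $E\cap E'=E_0$, and the intersection of the two closed sets has dimension $0$. Hence $(Y,\cl_Q)$ is not modular.
\end{proof}

\end{document}
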